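\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\rc}{\operatorname{rc}}
\newcommand{\free}{\operatorname{free}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb Z}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title{The number of openly generated Boolean algebras in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06E05}
\keywords{openly generated, projective Boolean algebra, ladder system,
almost free}

\begin{abstract}
Geschke and Shelah obtained $2^\kappa$ pairwise non-isomorphic openly
generated Boolean algebras of size $\kappa>\aleph_1$ from an almost free,
non-free abelian group of size $\kappa$. We give a short proof that needs no
such group. It follows that there are $2^\kappa$ such algebras in every
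infinite size $\kappa\neq\aleph_1$, which answers their question.

If the group does exist, the same construction gives algebras that are also
almost free. This too is proved directly, without $\lambda$-systems.
\end{abstract}

\maketitle

\section{Introduction}

The projective Boolean algebras are the retracts of the free ones.
Koppelberg \cite{kopp} counted them: up to isomorphism there are
$2^{<\kappa}$ of size $\kappa$ if $\kappa$ is regular and uncountable, and
$2^\kappa$ if $\kappa$ is singular. All projective algebras are openly
generated. The two notions agree up to size $\aleph_1$, and \v{S}\v{c}epin
showed that they differ from $\aleph_2$ on (see \cite{heinsha}). What remains
is to count the openly generated algebras of regular size $\kappa>\aleph_1$.

Fuchino reached the maximal number $2^\kappa$ under the assumption that some
stationary subset of $\kappa$ consists of ordinals of cofinality $\aleph_1$
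and does not reflect (see \cite{heinsha}). Geschke and Shelah \cite{gesh}
needed only an abelian group of size $\kappa$ that is not free but is
\emph{almost free}, meaning that all its subgroups of smaller size are free.
This assumption fails at weakly compact cardinals, and consistently at all
sufficiently large cardinals \cite{mashe}. Their proof passes through
transversals, $\lambda$-systems, the skeletons of Shelah and V\"ais\"anen, a
strengthened reshuffling property and a construction principle. They asked
whether the conclusion holds for every infinite $\kappa\neq\aleph_1$.

We show that it does. Given a graph, take generators $x_{p,m}$ for each vertex
$p$ and a generator $x_{\{p,q\}}$ for each edge, subject to
\[
x_{\{p,q\}}\cdot x_{p,m}\cdot x_{q,m}=0\qquad(m\in\omega).
\]
The resulting algebra is openly generated, whatever the graph. Now let $S$ be
a set of ordinals of cofinality $\aleph_1$ below $\kappa$, and join each
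$\delta\in S$ to the points of a cofinal subset of $\delta$ of type
$\omega_1$. The algebra of this graph determines $S$ up to a non-stationary
set. To read off whether $\alpha\in S$ we look only at countably generated
extensions of the $\alpha$-th subalgebra, so it does not matter whether $S$
reflects. The whole proof is in Sections \ref{prelim} and \ref{number}.

The algebras of \cite{gesh} are also almost free. This additional property is
the only thing for which the group is needed, and we recover it in Section
\ref{almost}. We do not discuss the separate result of \cite{gesh} on tightly
$\sigma$-filtered algebras.

Several ideas come from earlier work. Counting algebras by coding stationary
sets is the method of Fuchino and of \cite{gesh}, and our relations are a
variant of those used in \cite{gesh} to verify the construction principle.
That two relatively complete subalgebras can generate one that is not
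relatively complete is the obstruction to projectivity behind
\v{S}\v{c}epin's examples (see \cite{heinsha,ge}). Milovich \cite{milo}
produced this obstruction in spaces of sets that omit prescribed finite
configurations, and our spaces are of that kind. The debts of Section
\ref{almost} are noted there.

\section{Basic definitions and preliminary lemmas}\label{prelim}

Finite sets count as countable. If $B$ is a subalgebra of $A$, written
$B\leq A$, and $U\subseteq A$, then $B(U)$ is the subalgebra generated by
$B\cup U$.

\begin{defn}
A subalgebra $B$ of $A$ is \emph{relatively complete}, written
$B\leq_{\rc}A$, if below each $a\in A$ there is a greatest element of $B$.
Equivalently, above each $a\in A$ there is a least element of $B$. The algebra
$A$ is \emph{openly generated} if some club of $[A]^{\leq\aleph_0}$ consists
of relatively complete subalgebras.

A \emph{$\kappa$-filtration} of $A$ is an increasing continuous chain
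$(A_\alpha)_{\alpha<\kappa}$ of subalgebras of size $<\kappa$ with union $A$.
\end{defn}

We attach an algebra to any family of countable sets. Section \ref{number}
uses only the edges of a graph. Infinite sets $s_i$, and the generators with
negative index $m$, play a role only in Section \ref{almost}.

\begin{defn}\label{algebra}
Let $\mathcal S=(s_i)_{i\in I}$ be a family of non-empty countable subsets of
a set $P$. Write each $s_i$ as the union of non-empty finite sets
$s_i^0\subseteq s_i^1\subseteq\cdots$, all equal to $s_i$ if $s_i$ is finite.
Let $V$ be the disjoint union of $P\times\Z$ and $I$. Call the finite sets
\[
r_i^m:=\{i\}\cup(s_i^m\times\{m\})\qquad(i\in I,\ m\in\omega)
\]
\emph{forbidden}, and let $X$ consist of the subsets of $V$ that include no
forbidden set. Then $A=A(\mathcal S)$ is the algebra of subsets of $X$
generated by the sets
\[
x_v:=\{u\in X:v\in u\}\qquad(v\in V).
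\]
For $W\subseteq V$ let $A[W]$ be the subalgebra generated by
$\{x_v:v\in W\}$. For $Q\subseteq P$ let
\[
V_Q:=(Q\times\Z)\cup\{i\in I:s_i\subseteq Q\}
\qquad\text{and}\qquad A_Q:=A[V_Q].
\]
\end{defn}

Note that $X$ is closed under subsets and contains all singletons. A set
$a\subseteq X$ lies in $A[W]$ if and only if it has a \emph{support} in $W$,
that is, a finite $F\subseteq W$ such that for $u\in X$ the truth of $u\in a$
depends only on $u\cap F$. Comparing $\emptyset$ with $\{v\}$ shows that
$x_v\in A[W]$ only if $v\in W$. Hence $|A[W]|=|W|$ for infinite $W$, and
$A_Q\leq A_R$ if and only if $Q\subseteq R$.

\begin{lemma}\label{rc}
$A_Q\leq_{\rc}A$ for every $Q\subseteq P$.
\end{lemma}

\begin{proof}
Let $W:=V_Q$, let $a\in A$ have support $F$, and put
\[
b:=\{u\in X:u\cap W=u'\cap W\text{ for some }u'\in a\}.
\]
Then $a\subseteq b$, and every element of $A_Q$ that includes $a$ includes
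$b$. So it suffices to find a support of $b$ in $W$.

Let $\mathcal R$ be the collection of forbidden sets $r$ with
$\emptyset\neq r\setminus W\subseteq F$. If $r_i^m\in\mathcal R$, then
$s_i\not\subseteq Q$, so $i\notin W$ and hence $i\in F$. For such an $i$ fix
$p\in s_i\setminus Q$. For all large $m$ the point $(p,m)$ lies in
$r_i^m\setminus(W\cup F)$. Thus $\mathcal R$ is finite.

Let $u\in X$. As $X$ is closed under subsets, $u\in b$ if and only if
$(u\cap W)\cup t\in a$ for some $t\subseteq F\setminus W$. The set
$(u\cap W)\cup t$ lies in $X$ exactly when it includes no member of
$\mathcal R$, and in that case its trace on $F$ decides whether it lies in
$a$. So $W\cap(F\cup\bigcup\mathcal R)$ is a support of $b$.
\end{proof}

\begin{lemma}\label{notrc}
Let $i\in I$, and suppose that $B\leq A[V\setminus\{i\}]$ contains $x_{p,m}$
for all $p\in s_i$ and $m\in\omega$. Then $B\not\leq_{\rc}A$.
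\end{lemma}

\begin{proof}
Let $b\in B$ with $b\leq-x_i$, and let $F$ be a support of $b$ with
$i\notin F$. Choose $m\in\omega$ such that $u:=s_i^m\times\{m\}$ is disjoint
from $F$. The element $c:=\prod_{p\in s_i^m}x_{p,m}$ of $B$ is below $-x_i$,
and $u\in c$. But $u\notin b$, because $\{i\}\notin b$ and neither $u$ nor
$\{i\}$ meets $F$. So $b$ is not the greatest element of $B$ below $-x_i$.
\end{proof}

\begin{lemma}\label{open}
If there are finite sets $e_i\subseteq s_i$ such that the map $i\mapsto e_i$
is countable-to-one, then $A$ is openly generated.
\end{lemma}

\begin{proof}
Call $Q\subseteq P$ closed if $e_i\subseteq Q$ implies $s_i\subseteq Q$. A
countable set includes $e_i$ for only countably many $i$. Hence it has a
countable closed superset $Q$, and $A_Q$ is countable. If $Q$ is the union of
closed sets $Q_0\subseteq Q_1\subseteq\cdots$, then $Q$ is closed and
$V_Q=\bigcup_nV_{Q_n}$. So the algebras $A_Q$ with $Q$ countable and closed
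form a club, and Lemma \ref{rc} applies to each of them.
\end{proof}

\section{The number of openly generated Boolean algebras}\label{number}

\begin{thm}\label{main}
For every regular cardinal $\kappa>\aleph_1$ there are $2^\kappa$ pairwise
non-isomorphic openly generated Boolean algebras of size $\kappa$.
\end{thm}

Call a subalgebra $C$ of $A$ \emph{tame} if every countable subset of $A$ is
contained in some $B\leq_{\rc}A$ that includes $C$ and is countably generated
over $C$. The theorem rests on the following lemma, which codes sets of
ordinals by tameness.

\begin{lemma}\label{coding}
Let $\kappa>\aleph_1$ be regular, and let $S\subseteq\kappa$ consist of
ordinals of cofinality $\aleph_1$. There is an openly generated algebra $A$
of size $\kappa$ with a $\kappa$-filtration $(A_\alpha)_{\alpha<\kappa}$ such
that $A_\alpha$ is tame in $A$ if and only if $\alpha\notin S$.
\end{lemma}

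\begin{proof}
For $\delta\in S$ fix a cofinal set $C_\delta\subseteq\delta$ of order type
$\omega_1$. Let $P:=\kappa$, let $\mathcal S$ list without repetition the
edges $\{\xi,\delta\}$ with $\delta\in S$ and $\xi\in C_\delta$, and identify
each edge with its index. The algebra $A:=A(\mathcal S)$ has size $\kappa$,
and it is openly generated by Lemma \ref{open} with $e_i=s_i$. Since edges are
finite, the subalgebras $A_\alpha$ given by the sets $Q=\alpha$ form a
$\kappa$-filtration.

Suppose $\alpha\notin S$. Any countable subset of $A$ lies in $A_Q$ for some
countable $Q\subseteq\kappa$, and $A_{\alpha\cup Q}\leq_{\rc}A$ by Lemma
\ref{rc}. Consider an edge $\{\xi,\delta\}$, $\xi<\delta$, that is included in
$\alpha\cup Q$ but not in $\alpha$. Then $\delta\in Q$, and $\delta>\alpha$
because $\alpha\notin S$. So $\xi$ lies in the countable set
$(C_\delta\cap\alpha)\cup Q$. Hence there are only countably many such edges,
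and $A_{\alpha\cup Q}$ is countably generated over $A_\alpha$. Thus
$A_\alpha$ is tame.

Suppose $\alpha\in S$. Let $B\leq A$ include
$A_\alpha\cup\{x_{\alpha,m}:m\in\omega\}$ and be countably generated over
$A_\alpha$. Then $B\leq A[V_\alpha\cup W]$ for some countable $W$. None of the
$\aleph_1$ edges $\{\xi,\alpha\}$ with $\xi\in C_\alpha$ is in $V_\alpha$, so
one of them is outside $V_\alpha\cup W$. Lemma \ref{notrc}, applied to this
edge, gives $B\not\leq_{\rc}A$. Thus $A_\alpha$ is not tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Solovay's theorem \cite[Theorem 8.10]{jech}, every stationary subset of
$\kappa$ splits into $\kappa$ disjoint stationary sets. Split
$\{\delta<\kappa:\cf(\delta)=\aleph_1\}$ in this way. The unions of pieces are
$2^\kappa$ sets, any two of which have a stationary symmetric difference.

Let $A$ and $A'$ be the algebras that Lemma \ref{coding} assigns to two such
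sets $S\neq S'$. An isomorphism $h:A\to A'$ would satisfy
$h[A_\alpha]=A'_\alpha$ for all $\alpha$ in some club. Since isomorphisms
preserve tameness, $S$ and $S'$ would agree on that club, a contradiction.
\end{proof}

The remaining cardinals are covered by known results. There are
$2^{\aleph_0}$ isomorphism types of countably infinite Boolean algebras, all
trivially openly generated. For singular $\kappa$ there are $2^\kappa$ types
of projective, and hence openly generated, algebras of size $\kappa$
\cite{kopp}. So we obtain the main theorem of \cite{gesh} without its
hypothesis.

\begin{corollary}
For every infinite cardinal $\kappa\neq\aleph_1$ there are exactly $2^\kappa$
isomorphism types of openly generated Boolean algebras of size $\kappa$.
\end{corollary}

\section{Almost free Boolean algebras}\label{almost}

As in \cite{gesh}, a Boolean algebra of size $\lambda$ is \emph{almost free}
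if it has a $\lambda$-filtration by free algebras.

\begin{thm}\label{mainfree}
If there is an almost free, non-free abelian group of size
$\lambda>\aleph_1$, then there are $2^\lambda$ pairwise non-isomorphic Boolean
algebras of size $\lambda$ that are both openly generated and almost free.
\end{thm}

Some hypothesis is necessary here, since almost free algebras of weakly
compact size are free (see \cite{meksh}). We show that freeness, for our
algebras and for abelian groups alike, is governed by the following property.

\begin{defn}
A family $(s_i)_{i\in J}$ is \emph{sparse over} a set $Q$ if there is a
countable-to-one function $f$ on $J$ with $f(i)\in s_i\setminus Q$ for all
$i\in J$.
\end{defn}

\subsection{Free extensions and sparse families}

A set $U$ is \emph{independent over} $B$ if each non-zero element of $B$
meets each product $\pm y_1\cdots\pm y_n$ with distinct
$y_1,\dots,y_n\in U$. We write $B\leq_{\free}A$ if $A=B(U)$ for such a set
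$U$. Recall that $\leq_{\free}$ implies $\leq_{\rc}$, and that $\leq_{\rc}$ is
transitive. The next lemma is due to Sirota (see
\cite[Theorem 1.4.10]{heinsha}). We include the short proof.

\begin{lemma}\label{sirota}
Let $B\leq_{\rc}A$ and $A=B(\{a_n:n\in\omega\})$. If for each finite
$F\subseteq A$ some element of $A$ is independent over $B(F)$, then
$B\leq_{\free}A$.
\end{lemma}

\begin{proof}
If $C\leq_{\rc}A$ and $\pi(a)$ is the greatest element of $C$ below $a$, then
$w\cdot\pi(a+(-w))+(-w)\cdot\pi(a+w)$ is the greatest element of $C(w)$ below
$a$. So $B(F)\leq_{\rc}A$ for finite $F$.

Suppose $B_n=B(\{w_k:k<n\})$ has been defined. Let $c$ and $d$ be the greatest
elements of $B_n$ below $a_n$ and $-a_n$, let $e:=c+d$, and let $y$ be
independent over $B_n$. Put $w_n:=y\cdot e+a_n\cdot(-e)$. A non-zero element
of $B_n$ below $e$ meets both $y$ and $-y$, and one below $-e$ meets both
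$a_n$ and $-a_n$. So $w_n$ is independent over $B_n$, and
$a_n=c+w_n\cdot(-e)\in B_{n+1}$. The set $\{w_n:n\in\omega\}$ is as required.
\end{proof}

\begin{lemma}\label{freeext}
Let $A=A(\mathcal S)$ be as in Definition \ref{algebra}, let
$Q\subseteq R\subseteq P$, and let
$J:=\{i\in I:s_i\subseteq R,\ s_i\not\subseteq Q\}$. Then
$A_Q\leq_{\free}A_R$ if and only if $(s_i)_{i\in J}$ is sparse over $Q$.
\end{lemma}

\begin{proof}
Suppose $A_R=A_Q(U)$ with $U$ independent over $A_Q$. For
$p\in R\setminus Q$ choose countable sets $U_p\subseteq U$ and
$W_p\subseteq V$ such that $A_Q(U_p)$ contains all $x_{p,m}$ and
$U_p\subseteq A[W_p]$. For $i\in J$ the algebra
$B:=A_Q(\bigcup_{p\in s_i\setminus Q}U_p)$ satisfies
$B\leq_{\free}A_R\leq_{\rc}A$. By Lemma \ref{notrc}, $B$ is not included in
$A[V\setminus\{i\}]$. As $i\notin V_Q$, there is $f(i)\in s_i\setminus Q$
with $i\in W_{f(i)}$. The function $f$ is countable-to-one because each $W_p$
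is countable.

Conversely, let $f$ witness sparseness. Call $T\subseteq R$ $f$-closed if
$f(i)\in T$ implies $s_i\subseteq T$. The set $Q$ is $f$-closed, unions of
$f$-closed sets are $f$-closed, and each point of $R$ lies in a countable
$f$-closed set. So there is a strictly increasing continuous chain $(T_\nu)$
of $f$-closed sets that leads from $Q$ to $R$ and has countable differences
$T_{\nu+1}\setminus T_\nu$. We have
\[
V_{T_\nu}=V_Q\cup(T_\nu\times\Z)\cup f^{-1}[T_\nu].
\]
Hence the chain $(A_{T_\nu})$ is continuous and $A_{T_{\nu+1}}$ is countably
generated over $A_{T_\nu}$. Also $A_{T_\nu}\leq_{\rc}A_{T_{\nu+1}}$ by Lemma
\ref{rc}. For $p\in T_{\nu+1}\setminus T_\nu$ and $m<0$ the point $(p,m)$ is
in no forbidden set, so $x_{p,m}$ is independent over
$A[V\setminus\{(p,m)\}]$. Any finite extension of $A_{T_\nu}$ lies in the
latter algebra for some $m<0$. Thus $A_{T_\nu}\leq_{\free}A_{T_{\nu+1}}$ by
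Lemma \ref{sirota}. The union of the witnessing independent sets shows that
$A_Q\leq_{\free}A_R$.
\end{proof}

\subsection{Sparse families and abelian groups}

The results of this subsection are variants of Shelah's passage from almost
free groups to almost free families of countable sets \cite{sh85} (see also
\cite{ekmek}). The induction in Lemma \ref{group} takes the place of his
$\lambda$-systems. We use the following classical facts.
\begin{enumerate}
\item Subgroups of free abelian groups are free. So is the union of a
continuous chain that starts at $0$ and has free successive quotients.
\item Countable subgroups of $\Z^\omega$ are free \cite{specker}. Hence a
countable abelian group is free if homomorphisms into $\Z$ separate its
points.
\item Almost free abelian groups of singular size are free \cite{sh75}.
\item A family of finite sets has an injective choice function if, for each
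$n$, any $n$ of its members together have at least $n$ elements \cite{hall}.
\end{enumerate}

Fix a torsion-free abelian group $G$ and a maximal linearly independent set
$M\subseteq G$. For $Q\subseteq M$ let $G_Q$ consist of the elements of $G$
with a positive multiple in the subgroup generated by $Q$. The map
$Q\mapsto G_Q$ preserves finite intersections and unions of chains. For
$Q\subseteq R\subseteq M$ the group $G_R/G_Q$ is torsion-free of rank
$|R\setminus Q|$.

\begin{lemma}\label{chain}
Suppose $G_R/G_Q$ is almost free, non-free and of uncountable size $\mu$. Then
$\mu$ is regular, and there are a stationary set
$E\subseteq\mu\setminus\{0\}$ and an increasing continuous chain
$(R_\alpha)_{\alpha<\mu}$ with $R_0=Q$, union $R$ and
$|R_\alpha\setminus Q|<\mu$ such that
\begin{itemize}
\item[a)] $G_{R_{\alpha+1}}/G_{R_\alpha}$ is not free for $\alpha\in E$, and
\item[b)] $G_{R_\gamma}/G_{R_\alpha}$ is free for $\alpha\notin E$ and
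$\alpha<\gamma<\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Regularity is fact (3). Enumerate $R\setminus Q$ in type $\mu$. Given
$R_\alpha$, put $\alpha$ into $E$ if $G_{R'}/G_{R_\alpha}$ is non-free for
some $R'$ with $R_\alpha\subseteq R'\subseteq R$ and $|R'\setminus Q|<\mu$.
In that case fix such an $R'$, and otherwise let $R':=R_\alpha$. Let
$R_{\alpha+1}$ be $R'$ together with the $\alpha$-th element of
$R\setminus Q$. Then a) and b) hold, and $0\notin E$. If a club were disjoint
from $E$, then $G_R/G_Q$ would be free by b) and fact (1).
\end{proof}

\begin{defn}
A \emph{test family} for $(Q,R)$ is a family $(s_i)_{i\in J}$ of countable
subsets of $R$ for which there are $g_i\in G_R$ such that
$(g_i+G_Q)_{i\in J}$ is linearly independent and every homomorphism
$G_R\to\Z$ that vanishes on $s_i$ vanishes at $g_i$.
\end{defn}

Suppose $(R_\alpha)$ is an increasing chain of sets between $Q$ and $R$, and
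that for some of the $\alpha$ we are given a test family for
$(R_\alpha,R_{\alpha+1})$. Then the disjoint union of these families is a test
family for $(Q,R)$. Independence follows by considering the largest $\alpha$
involved in a linear relation.

\begin{lemma}\label{group}
$G_R/G_Q$ is free if and only if every test family for $(Q,R)$ is sparse
over $Q$.
\end{lemma}

\begin{proof}
Suppose $G_R/G_Q$ has a basis. For $g\in G_R$ let $\supp(g)$ be the finite set
of basis elements that occur in $g+G_Q$. Let $(s_i)_{i\in J}$ be a test family
with witnesses $g_i$. By linear independence and fact (4) we can choose
pairwise distinct $b_i\in\supp(g_i)$. The coefficient of $b_i$ is a
homomorphism $G_R\to\Z$ that vanishes on $Q$ but not at $g_i$. So there is
$f(i)\in s_i\setminus Q$ with $b_i\in\supp(f(i))$. Since the $b_i$ are
distinct, $f$ is finite-to-one.

Now suppose $G_R/G_Q$ is not free. We find a test family that is not sparse
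over $Q$ by induction on $\mu:=|G_R/G_Q|$.

Let $\mu=\aleph_0$. Choose a countable $s\subseteq Q$ such that, for
$T:=s\cup(R\setminus Q)$, the group $G_T$ meets every coset of $G_Q$ in $G_R$.
As $G_T\cap G_Q=G_s$, we have $G_T/G_s\cong G_R/G_Q$. By fact (2) some
$g\in G_T\setminus G_s$ is sent to $0$ by every homomorphism $G_T\to\Z$ that
vanishes on $G_s$, or equivalently on $s$. Since $g\notin G_Q$, the single set
$s$ is a test family. It is not sparse over $Q$ because $s\subseteq Q$.

Let $\mu>\aleph_0$. If $G_R/G_Q$ is not almost free, then it has a non-free
subgroup $G_{R'}/G_Q$ of smaller size, and the family for $(Q,R')$ works.
Otherwise take $E$ and $(R_\alpha)$ from Lemma \ref{chain}. For $\alpha\in E$
the inductive hypothesis gives a test family $(s_i)_{i\in J_\alpha}$ for
$(R_\alpha,R_{\alpha+1})$ that is not sparse over $R_\alpha$. The disjoint
union of these is a test family for $(Q,R)$. Suppose $f$ witnesses that it is
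sparse over $Q$. Then for each $\alpha\in E$ there is $i_\alpha\in J_\alpha$
with $f(i_\alpha)\in R_\alpha\setminus Q$. By Fodor's lemma there is
$\beta<\mu$ such that $f(i_\alpha)\in R_\beta\setminus Q$ for $\mu$ many
$\alpha$. This is impossible, since $|R_\beta\setminus Q|<\mu$ and $f$ is
countable-to-one.
\end{proof}

\begin{lemma}\label{blocks}
Suppose there is an almost free, non-free abelian group of uncountable size
$\lambda$. Then $\lambda$ is regular, and there are an increasing continuous
chain $(Y_\alpha)_{\alpha<\lambda}$ of sets of size $<\lambda$ with
$Y_0=\emptyset$, a stationary set $D\subseteq\lambda\setminus\{0\}$, disjoint
sets $J_\alpha$ of size $<\lambda$ for $\alpha\in D$, and countable sets
$t_i\subseteq Y_{\alpha+1}$ for $i\in J_\alpha$ such that
\begin{itemize}
\item[a)] for $\alpha\in D$, the family $(t_i)_{i\in J_\alpha}$ is not sparse
over $Y_\alpha$, and
\item[b)] for $\beta<\gamma<\lambda$, the family
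$(t_i:i\in J_\alpha,\ \alpha\in D,\ \beta<\alpha<\gamma)$ is sparse over
$Y_\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G$ be such a group. It is torsion-free, so Lemma \ref{chain} applies with
$Q=\emptyset$ and $R=M$. It shows that $\lambda$ is regular and gives $E$ and
$(R_\alpha)_{\alpha<\lambda}$. For $\alpha\in E$ choose a test family
$(s_i)_{i\in J_\alpha}$ for $(R_\alpha,R_{\alpha+1})$ that is not sparse over
$R_\alpha$, with the $J_\alpha$ disjoint. Linear independence gives
$|J_\alpha|<\lambda$. By Lemma \ref{group}, for $\beta\notin E$ and
$\gamma<\lambda$,
\begin{equation}\tag{$*$}
(s_i:i\in J_\alpha,\ \alpha\in E,\ \beta<\alpha<\gamma)
\text{ is sparse over }R_\beta.
\end{equation}

First suppose $\lambda\setminus E$ is unbounded. Let $D$ consist of the
$\alpha\in E$ that are limit points of $\lambda\setminus E$, and put
$Y_\alpha:=R_\alpha$ and $t_i:=s_i$. Then a) is clear. Given $\beta$, let
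$\beta'\geq\beta$ be least outside $E$. Every element of $D$ above $\beta$ is
above $\beta'$, so b) follows from $(*)$ for $\beta'$.

Now suppose $\lambda\setminus E$ is bounded. Let
$D:=\{\alpha\in E:\cf(\alpha)=\aleph_0\}$ and
$Y_\alpha:=R_\alpha\times\alpha$. For $\alpha\in D$ fix a countable cofinal
set $L_\alpha\subseteq\alpha$, and put $t_i:=s_i\times L_\alpha$ for
$i\in J_\alpha$. If $(t_i)_{i\in J_\alpha}$ were sparse over $Y_\alpha$, then,
as $L_\alpha$ is a countable subset of $\alpha$, the first coordinate of a
witness would make $(s_i)_{i\in J_\alpha}$ sparse over $R_\alpha$. This gives
a). For b), let $f$ witness $(*)$ for $0$ and $\gamma$, and send
$i\in J_\alpha$ to $(f(i),\min(L_\alpha\setminus\beta))$.
\end{proof}

\subsection{Many almost free openly generated algebras}

We now replace each of the families $(t_i)_{i\in J_\alpha}$ by $\aleph_1$
copies that share one new point. This makes the algebra openly generated. It
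corresponds to the step in \cite{gesh} that raises the height of a
$\lambda$-system.

\begin{proof}[Proof of Theorem \ref{mainfree}]
We use the objects of Lemma \ref{blocks}. For $\beta<\lambda$ let $P_\beta$ be
the disjoint union of $\beta$ and $Y_\beta\times\omega_1$, and let
$P:=\bigcup_{\beta<\lambda}P_\beta$. Given $S\subseteq D$, let $A=A^S$ be the
algebra of the family of sets
\[
t_{i,\xi}:=\{\alpha\}\cup(t_i\times\{\xi\})
\qquad(\alpha\in S,\ i\in J_\alpha,\ \xi<\omega_1).
\]
It has size $\lambda$. For $i\in J_\alpha$ we have
$t_{i,\xi}\subseteq P_\beta$ if and only if $\alpha<\beta$. Since
$\lambda>\aleph_1$, it follows that $(A_{P_\beta})_{\beta<\lambda}$ is a
$\lambda$-filtration of $A$.

By b), for each $\alpha\in S$ there is a countable-to-one function $f_\alpha$
on $J_\alpha$ with $f_\alpha(i)\in t_i$. Lemma \ref{open}, applied to the
pairs $\{\alpha,(f_\alpha(i),\xi)\}\subseteq t_{i,\xi}$, shows that $A$ is
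openly generated.

{\bf Claim.} For $\beta<\gamma<\lambda$ we have
$A_{P_\beta}\leq_{\free}A_{P_\gamma}$ if and only if $\beta\notin S$.

By Lemma \ref{freeext} we have to decide whether the sets $t_{i,\xi}$ with
$i\in J_\alpha$, $\alpha\in S$ and $\beta\leq\alpha<\gamma$ form a family that
is sparse over $P_\beta$. If $\beta\notin S$, take $f$ from b). Then
$(i,\xi)\mapsto(f(i),\xi)$ is a witness. Now let $\beta\in S$, and suppose
there is a witness $g$. It takes the value $\beta$ only countably often. So
there is $\xi<\omega_1$ such that
$g(i,\xi)\in(t_i\setminus Y_\beta)\times\{\xi\}$ for all $i\in J_\beta$. Then
$(t_i)_{i\in J_\beta}$ is sparse over $Y_\beta$, contrary to a). This proves
the claim.

As $0\notin S$ and $A_{P_0}=\{0,1\}$, the claim shows that every
$A_{P_\gamma}$ is free. So $A$ is almost free. An isomorphism from $A^S$ to
$A^{S'}$ matches the two filtrations on a club, and by the claim $S$ and $S'$
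agree on this club. Splitting $D$ into $\lambda$ stationary sets, as in the
proof of Theorem \ref{main}, we obtain $2^\lambda$ pairwise non-isomorphic
algebras.
\end{proof}

\end{document}
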